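# Symmetry of ancient solutions of dual fractional parabolic equations with arbitrary Lipschitz nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Ma and Zhang proved that positive bounded entire solutions of $\partial_t^\alpha u+(-\Delta)^su=f(u)$ in a ball, with zero exterior data, are radially decreasing when $f\in C^1$, $f(0)\ge0$ and $f'(0)\le0$. We remove both sign conditions. Our theorem covers nonnegative ancient solutions, Lipschitz nonlinearities $f(t,x,u)$, all bounded Steiner symmetric open sets, and general kernels in space and time. It fails if "Lipschitz" is replaced by "Hölder" with any exponent below one. The same proof gives asymptotic symmetry for the Caputo initial value problem. We also extend the Liouville theorem for this operator to ancient solutions satisfying a one-sided growth condition.

## 1. Introduction

### 1.1 Known results

Let $0<\alpha,s<1$. The Marchaud derivative is
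$$\partial_t^\alpha g(t)=C_\alpha\int_0^\infty\frac{g(t)-g(t-r)}{r^{1+\alpha}}\,dr,\qquad C_\alpha=\frac{\alpha}{\Gamma(1-\alpha)}.$$
Guo, Ma and Zhang [1, Theorem 1.1] considered
$$\partial_t^\alpha u+(-\Delta)^su=f(u)\ \text{ for }x\in B_1,\qquad u=0\ \text{ for }x\notin B_1. \tag{1}$$
They proved that positive bounded classical solutions defined for all $t\in\mathbb R$ are radially symmetric and strictly decreasing, provided that
$$f\in C^1([0,\infty)),\qquad f(0)\ge0,\qquad f'(0)\le0 .$$
To my knowledge this remains the best symmetry result for (1). It excludes standard nonlinearities such as $u(1-u)$, $u-u^3$, $e^u$ and $u^2-1$.

In [1] the sign conditions keep limits of time translates of $u$ positive. This cannot be expected in general. If $(\mu_1,\varphi_1)$ is the first Dirichlet eigenpair and $c>\mu_1$, then $\exp((c-\mu_1)^{1/\alpha}t)\varphi_1(x)$ solves (1) with $f(u)=cu$, and it tends to zero as $t\to-\infty$.

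More is known for equations without memory. Stationary solutions need no sign conditions [3, 4, 5]. Entire and ancient solutions for $\partial_t+(-\Delta)^s$ are studied in [6, 7]. For that operator and Lipschitz $f$, Jarohs and Weth [4] proved that the nonzero limit profiles, as $t\to+\infty$, of bounded nonnegative weak solutions are symmetric and strictly decreasing. They assume a Lipschitz boundary, equicontinuity of the orbit, and one further condition on the domain or on the limit set.

The second main result of [1] is that bounded solutions of
$$\partial_t^\alpha u+(-\Delta)^su=0 \tag{2}$$
in $\mathbb R^n\times\mathbb R$ are constant. Put
$$\omega(x)=(1+|x|^2)^{-(n+2s)/2},\qquad \rho(t)=(1+|t|)^{-1-\alpha}.$$
The later paper [2] states that, for $n\ge2$, entire distributional solutions with $u\omega\rho\in L^1(\mathbb R^{n+1})$ are affine in $x$ and independent of $t$. Nonnegative entire solutions are covered by the general theorem of Grzywny and Kwaśnicki [9] on Lévy operators.

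### 1.2 Setting

Write $x=(x_1,x')\in\mathbb R^n$, $n\ge1$, and $g^\pm=\max(\pm g,0)$. We study
$$Du+Lu=f(t,x,u)\quad\text{in }\Omega\times I \tag{3}$$
under the following standing assumptions.

**The domain.** The set $\Omega$ is nonempty, open and bounded, and $(\theta x_1,x')\in\Omega$ whenever $x\in\Omega$ and $|\theta|\le1$. No boundary regularity or connectedness is assumed.

**The space operator.** We take
$$Lg(x)=\lim_{\varepsilon\downarrow0}\int_{|y-x|>\varepsilon}(g(x)-g(y))J(x-y)\,dy .$$
The kernel $J:\mathbb R^n\setminus\{0\}\to(0,\infty)$ is continuous and satisfies $J(-\xi)=J(\xi)$. It is even in $\xi_1$ and strictly decreasing in $|\xi_1|$. Moreover,
$$\int\min(1,|\xi|^2)J(\xi)\,d\xi<\infty,\qquad \int J(\xi)\,d\xi=\infty .$$
The main example is $L=(-\Delta)^s$.

**The time operator.** We take
$$Dg(t)=b(t)g'(t)+\lim_{\varepsilon\downarrow0}\int_{(\varepsilon,\infty)}(g(t)-g(t-r))\,\nu_t(dr).$$
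Here $g'$ is the left derivative, and the first term is omitted where $b(t)=0$. The coefficient $b\ge0$ and the measures $\nu_t\ge0$ satisfy
$$\Theta(\varepsilon):=\sup_t\Big(\varepsilon b(t)+\int_{(0,\infty)}\min(1,\varepsilon r)\,\nu_t(dr)\Big)\longrightarrow0\quad\text{as }\varepsilon\downarrow0 .$$
This includes $\partial_t^\alpha$, for which $\Theta(\varepsilon)=C\varepsilon^\alpha$. It also includes $\partial_t$, tempered derivatives, and finite sums of these.

**Solutions.** We consider two cases.

- In the *ancient case*, $I=(-\infty,T]$ and $u$ is defined on $\mathbb R^n\times I$.
- In the *forward case*, $I=(0,\infty)$ and $u$ is defined on $\mathbb R^n\times\mathbb R$. Its values for $t\le0$ are a prescribed history.

A solution is a continuous function $u$ that vanishes for $x\notin\Omega$, such that $Du$ and $Lu$ exist and satisfy (3) at every point of $\Omega\times I$. This includes the classical solutions of [1].

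**The nonlinearity.** There is $\Lambda\ge0$ such that, for $t\in I$, $x\in\Omega$, $|\theta|\le1$ and $r,\tilde r$ in the range of $u$,
$$|f(t,x,r)-f(t,x,\tilde r)|\le\Lambda|r-\tilde r|,\qquad f(t,(\theta x_1,x'),r)\ge f(t,x,r). \tag{4}$$
In particular, $f$ is even in $x_1$.

### 1.3 New results

**Theorem 1.** *Let $u\ge0$ solve (3) with $I=(-\infty,T]$. Assume either that $u$ is bounded, or that $D=\partial_t^\alpha$ and*
$$\int_{-\infty}^T\|u(\cdot,t)\|_\infty\,\rho(t)\,dt<\infty . \tag{5}$$
*Then $u(\cdot,t)$ is even in $x_1$ for every $t\le T$. For each such $t$, either $u(\cdot,t)\equiv0$, or $u(\cdot,t)$ is positive and strictly decreasing in $|x_1|$ in $\Omega$.*

*If $D=\partial_t^\alpha$ and $u(\cdot,t_0)\equiv0$, then $u\equiv0$ for $t\le t_0$.*

Condition (5) is the integrability needed to define the Marchaud derivative, taken in the supremum norm. Applying the theorem in every direction and on every half-line of times gives the following improvement of [1, Theorem 1.1].

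**Corollary.** *Let $f:[0,\infty)\to\mathbb R$ be any locally Lipschitz function. Let $u\ge0$ solve (1) for $t<T\le\infty$, and be bounded on $\mathbb R^n\times(-\infty,t]$ for each $t<T$. Then each $u(\cdot,t)$ is either zero, or positive, radially symmetric and strictly decreasing in $B_1$. If $f$ is globally Lipschitz, boundedness can be replaced by (5) on each half-line.*

**Theorem 2.** *Let $u\ge0$ be a bounded solution of (3) with $I=(0,\infty)$. Then, as $t\to\infty$,*
$$\sup_x|u(x,t)-u(-x_1,x',t)|\to0,$$
*and, for every $\lambda\ge0$,*
$$\sup_{x_1>\lambda}\big(u(x,t)-u(2\lambda-x_1,x',t)\big)^+\to0 .$$

The history need not be symmetric, and no compactness of the orbit is assumed. Taking $D=\partial_t^\alpha$ and $u(\cdot,t)=u_0$ for $t\le0$ gives the Caputo initial value problem. For $D=\partial_t$, Theorems 1 and 2 overlap with [4, 6, 7]; the claim of novelty concerns equations with memory.

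For the Liouville theorem, let
$$D_+^\alpha\phi(t)=C_\alpha\int_0^\infty\frac{\phi(t)-\phi(t+r)}{r^{1+\alpha}}\,dr .$$
We call $u$ a *distributional solution* of (2) in $\mathbb R^n\times(-\infty,T)$ if
$$\iint u\,\big(D_+^\alpha+(-\Delta)^s\big)\phi\,dx\,dt=0\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^n\times(-\infty,T)). \tag{6}$$
To make (6) meaningful, we require that $u\omega\rho$ be integrable on the sets $\mathbb R^n\times[t_1,t_2]$ and $B_R\times(-\infty,t_2]$, for all $R>0$ and $t_1<t_2<T$.

**Theorem 3.** *Let $n\ge1$ and $T\le\infty$. Let $u$ be a distributional solution of (2) in $\mathbb R^n\times(-\infty,T)$. Suppose that, for some $t_0<T$,*
$$\int_{-\infty}^{t_0}\int_{\mathbb R^n}u^-\omega\rho\,dx\,dt<\infty .$$
*Then $u(x,t)=c_0+c\cdot x$ almost everywhere, with $c=0$ if $s\le1/2$. In particular, every ancient solution that is bounded on one side is constant.*

Compared with [2], the equation is needed only on a half-line of times, the global integrability condition is imposed only on $u^-$, and $n=1$ is allowed.

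### 1.4 Method

We use moving planes, in the direct form of [3] (see also [11]). The principle that the positive part of a reflected difference can dominate a small negative part is due to Poláčik [10], and was used for nonlocal equations in [4]. Our barrier is related to the averaging effects of Chen and Ma [8].

The new point is to compare both parts, at each time, with the mass $m(t)=\int u(x,t)\,dx$. Moving the plane by $\delta$ creates a negative part whose first moment is at most $3\delta m(t)$. The positive part has first moment at least $c\,m(t)$. These estimates are homogeneous in $u$, so decay of $u$ does no harm, and no limit of time translates is taken.

## 2. Two lemmas

Call a function $e\ge0$ on $I$ **negligible** if

- $e\equiv0$, in the ancient case;
- $e(t)\to0$ as $t\to\infty$, in the forward case.

This convention lets us prove Theorems 1 and 2 together. For Theorem 1, every term $e$ below can be read as zero.

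**Lemma 4.** *Let $a>0$ and let $e$ be negligible. Let $Y\ge0$ be continuous on $(-\infty,T]$ in the ancient case, or on $\mathbb R$ in the forward case. Assume that $Y$ is bounded, or else that we are in the ancient case with $D=\partial_t^\alpha$ and $\int_{-\infty}^TY\rho<\infty$.*

*Suppose that for every $t\in I$ with $Y(t)>e(t)$ there is a continuous function $\psi\le Y$ on $(-\infty,t]$ such that $\psi(t)=Y(t)$, $D\psi(t)$ exists, and*
$$D\psi(t)+aY(t)\le e(t).$$
*Then $Y$ is negligible.*

*Proof.* Suppose first that $Y\le S$, where $S>0$. Fix $\varepsilon>0$ and $t_0\in I$, with $t_0>1/\varepsilon$ in the forward case. The function $Y(\tau)-\varepsilon S(t_0-\tau)$ attains its maximum over $\tau\le t_0$ at some $t\in[t_0-1/\varepsilon,t_0]$. Hence
$$Y(t_0)\le Y(t),\qquad Y(t-r)-Y(t)\le S\min(1,\varepsilon r)\quad(r>0).$$
If $Y(t)>e(t)$, this gives $D\psi(t)\ge-S\Theta(\varepsilon)$. Thus in all cases
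$$Y(t_0)\le e(t)+a^{-1}\big(e(t)+S\Theta(\varepsilon)\big).$$
In the ancient case let $\varepsilon\to0$. In the forward case let $t_0\to\infty$ and then $\varepsilon\to0$.

Now consider the second alternative, where $e=0$. Suppose that $Y$ is positive at some time. After a translation, $Y(0)>0$. For $R\ge1$, let $t$ maximize $(R+\tau)^{1+\alpha}Y(\tau)$ over $[-R,0]$. Put $d=R+t\in(0,R]$ and $\theta=(1-\alpha)/6$. For $0<r<\theta d$,
$$Y(t-r)\le(1-r/d)^{-1-\alpha}Y(t)\le(1+6r/d)Y(t).$$
Splitting the Marchaud integral at $r=\theta d$, we get
$$-\frac{aY(t)}{C_\alpha}\ge\frac{\partial_t^\alpha\psi(t)}{C_\alpha}\ge\Big(\frac1\alpha-1\Big)\frac{Y(t)}{(\theta d)^{\alpha}}-\int_{\theta d}^\infty\frac{Y(t-r)}{r^{1+\alpha}}\,dr .$$
The first term on the right is nonnegative. For $r\ge\theta d$ we have $R+|t-r|\le2R+r\le3Rr/(\theta d)$. Therefore
$$aY(0)\le a\Big(\frac dR\Big)^{1+\alpha}Y(t)\le C_\alpha\Big(\frac3\theta\Big)^{1+\alpha}\int_{-\infty}^0\frac{Y(\tau)}{(R+|\tau|)^{1+\alpha}}\,d\tau .$$
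The right side tends to zero as $R\to\infty$, by dominated convergence. This is a contradiction. ∎

Set $\ell=\sup_{x\in\Omega}x_1>0$, and
$$H_\lambda=\{x_1>\lambda\},\qquad \Omega_\lambda=\Omega\cap H_\lambda,\qquad x^\lambda=(2\lambda-x_1,x').$$
Fix a closed ball $K$ containing $\Omega$ and its reflections for all $\lambda\in[0,\ell]$. Define
$$\kappa(d)=\int_{|\xi_1|>d}J(\xi)\,d\xi,\qquad k_\lambda(x,y)=J(x-y)-J(x-y^\lambda).$$
Then $\kappa$ is finite and nonincreasing on $(0,\infty)$, and $\kappa(d)\to\infty$ as $d\downarrow0$.

For distinct $x,y\in H_\lambda$, put $p=x_1-\lambda$ and $q=y_1-\lambda$. Then
$$k_\lambda(x,y)\ge J(\max(p,q),x'-y')-J(p+q,x'-y')>0 .$$
By continuity and compactness, for each $\eta>0$ there is $c(\eta)>0$ such that
$$k_\lambda(x,y)\ge c(\eta)\qquad\text{for distinct }x,y\in K\cap H_{\lambda+\eta},\quad 0\le\lambda\le\ell. \tag{7}$$

**Lemma 5.** *Let $g$ be continuous and supported in $K$, and suppose that $Lg(x)$ exists. Let $A,\eta>0$ and $\lambda\in[0,\ell]$.*

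**(a)** *If $g(x)=\max_{\mathbb R^n}g=M>0$, then*
$$Lg(x)\ge AM-C_A\|g\|_1 .$$

**(b)** *If $g(y^\lambda)=-g(y)$ for all $y$, $x\in H_\lambda$, and $g(x)=\max_{H_\lambda}g=M\ge0$, then*
$$Lg(x)=\kappa(x_1-\lambda)M+\int_{H_\lambda}(M-g(y))\,k_\lambda(x,y)\,dy .$$

**(c)** *If, in (b), $M>0$, then*
$$Lg(x)\ge AM-\Big(C_*\int_{H_\lambda}(y_1-\lambda)g^+\,dy-c_*\int_{H_{\lambda+\eta}}g^-\,dy\Big)^+ .$$

*The constant $C_A$ depends only on $A,J,K$. The positive constants $C_*,c_*$ depend only on $A,\eta,J,K$.*

*Proof.* (a) Choose $r>0$ with $\int_{|\xi|>r}J\ge A$. The integrand defining $Lg(x)$ is nonnegative, so we may discard $B_r(x)$. Then use the boundedness of $J$ on $\{r\le|\xi|\le\operatorname{diam}K\}$.

(b) Reflecting the complement of $H_\lambda$ gives
$$Lg(x)=\int_{H_\lambda}\big[(M-g(y))J(x-y)+(M+g(y))J(x-y^\lambda)\big]\,dy .$$
No principal value is needed, because $M-g\ge0$ in $H_\lambda$. The formula follows from $2\int_{H_\lambda}J(x-y^\lambda)\,dy=\kappa(x_1-\lambda)$.

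(c) Choose $d\in(0,\eta)$ with $\kappa(d)\ge A$. If $x_1-\lambda\le d$, then (b) gives $Lg(x)\ge AM$.

Suppose that $x_1-\lambda>d$. Choose $r\in(0,d/2)$ with $\int_{r<|\xi|<d/2}J\ge A+\kappa(d)$, and let $S=\{y:r<|y-x|<d/2\}$. Then $\int_Sk_\lambda(x,y)\,dy\ge A$. On $S$ we have $y_1-\lambda\ge d/2$ and $J(x-y)\le\max_{r\le|\xi|\le d/2}J$. Hence $k_\lambda(x,y)\le C_*(y_1-\lambda)$ there.

Write $M-g=(M-g^+)+g^-$, a sum of two nonnegative functions on $H_\lambda$. By (b) and (7),
$$\begin{aligned}Lg(x)&\ge\int_S(M-g^+)k_\lambda\,dy+\int_{H_{\lambda+\eta}}g^-k_\lambda\,dy\\&\ge AM-C_*\int_{H_\lambda}(y_1-\lambda)g^+\,dy+c(d)\int_{H_{\lambda+\eta}}g^-\,dy .\end{aligned}$$
This proves (c) with $c_*=c(d)$. ∎

## 3. Proof of Theorems 1 and 2

For $\lambda\ge0$ define
$$w_\lambda(x,t)=u(x^\lambda,t)-u(x,t),\qquad M_\lambda(t)=\sup_{H_\lambda}w_\lambda^-(\cdot,t),$$
$$P_\lambda(t)=\int_{H_\lambda}(x_1-\lambda)w_\lambda^+\,dx,\qquad N_\lambda(t)=\int_{H_\lambda}(x_1-\lambda)w_\lambda^-\,dx .$$
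Also put
$$m(t)=\int u(x,t)\,dx,\qquad z=w_0,\qquad Z(t)=\max_xz(x,t)=\|z(\cdot,t)\|_\infty .$$
Call $\lambda$ **good** if $M_\lambda$ is negligible. Every $\lambda\ge\ell$ is good.

The letter $e$ denotes a negligible function that may change from line to line. It may depend on the planes under consideration, but not on $x$. Constants never depend on $t$. We always use Lemma 4 with $a=1$ and with a continuous function $Y\le C\|u(\cdot,t)\|_\infty$, so its growth hypothesis holds.

If $x\in\Omega_\lambda$, then $|2\lambda-x_1|\le x_1$, so $x^\lambda\in\Omega$. Since $L$ commutes with the reflection, (4) gives
$$(D+L)w_\lambda\ge-\Lambda|w_\lambda|\ \text{ in }\Omega_\lambda\times I,\qquad |(D+L)z|\le\Lambda|z|\ \text{ in }\Omega\times I. \tag{8}$$
Moreover, $w_\lambda\ge0$ in $H_\lambda\setminus\Omega$, and $z=0$ outside $\Omega$.

Let $t\in I$. If $M_\lambda(t)>0$, it is attained at some $x\in\Omega_\lambda$, and there
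$$D(-w_\lambda)+M_\lambda\le(\Lambda+1)M_\lambda-L(-w_\lambda). \tag{9}$$
If $z(y,t)=Z(t)>0$, then (8) and Lemma 5(a) give, for every $A>0$,
$$Dz(y,t)\le(\Lambda-A)Z(t)+C_A\|z(\cdot,t)\|_1 . \tag{10}$$

We need two elementary facts about the moments. A change of variables gives
$$P_\lambda-N_\lambda=\int(\lambda-x_1)u\,dx=\lambda m+\frac12\int x_1z\,dx . \tag{11}$$
Next, $w_\lambda^+(x,t)\le u(x^\lambda,t)$, and for $\lambda\le\ell$ the right side vanishes when $x_1-\lambda>2\ell$. Hence
$$P_\lambda\le\eta m+2\ell\int_{H_{\lambda+\eta}}w_\lambda^+\,dx\qquad(\eta>0,\ 0\le\lambda\le\ell). \tag{12}$$

### Step 1. Starting the planes

Choose $\lambda_1\in(0,\ell)$ with $\kappa(\ell-\lambda_1)\ge\Lambda+1$. For $\lambda\in[\lambda_1,\ell]$, Lemma 5(b) shows that the right side of (9) is nonpositive. Apply Lemma 4 with $Y=M_\lambda$ and $\psi=-w_\lambda(x,\cdot)$. It follows that every $\lambda\ge\lambda_1$ is good.

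### Step 2. The mass near either end controls the asymmetry

We claim that for every $\sigma>0$,
$$Z\le C_\sigma\int_{x_1>\ell-\sigma}u\,dx+e,\qquad Z\le C_\sigma\int_{x_1<\sigma-\ell}u\,dx+e. \tag{13}$$
The function $u(-x_1,x',t)$ solves the same problem and has the same $Z$. So it suffices to prove the first inequality.

Fix $\mu\in(\lambda_1,\ell)$ with $2\mu-\ell\ge\ell-\sigma$. Put $\eta=(\mu-\lambda_1)/2$ and $E=K\cap H_{\mu+\eta}$. By (11) and Step 1,
$$P_\mu\ge P_\mu-N_\mu=2\eta m+P_{\lambda_1}-N_{\lambda_1}\ge2\eta m-e .$$
Since $\mu$ is good, (12) gives
$$\int_Ew_\mu\,dx\ge\frac{\eta}{2\ell}\,m-e. \tag{14}$$

*A barrier.* Take a nonzero $\phi_0\in C_c^\infty(\Omega_\mu)$ with $0\le\phi_0\le1$, and let $\phi(x)=\phi_0(x)-\phi_0(x^\mu)$. The function $L\phi$ is continuous. By Lemma 5(b), applied to $-\phi$, it is negative at the points of $\operatorname{supp}\phi_0$ where $\phi_0=0$. By compactness there are $A_0,c_2>0$ such that
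$$L\phi\le A_0\phi_0-c_2\quad\text{on }\operatorname{supp}\phi_0 . \tag{15}$$
By (7), we can choose $c_0>0$ so small that $k_\mu\ge c_0$ on $\operatorname{supp}\phi_0\times E$ (off the diagonal) and $c_0\int\phi_0\le c_2$. Set
$$c_1=\frac{c_0\eta}{2\ell},\qquad A=2\Lambda+A_0+1,$$
and choose $\gamma>0$ with $2\gamma C_A\le c_1$.

*Comparison.* For $(x,y)\in\overline{\Omega_\mu}\times\overline\Omega$ define
$$F(x,y,t)=\gamma\phi_0(x)z(y,t)-w_\mu(x,t),\qquad Y(t)=\max_{x,y}F^+(x,y,t).$$
Let $t\in I$ satisfy $Y(t)>M_\mu(t)$, and let $(x,y)$ be a maximum point. Then $\phi_0(x)z(y,t)>0$. It follows that $x\in\Omega_\mu$, $y\in\Omega$ and $z(y,t)=Z(t)$.

Put $h=\gamma\phi_0(x)Z(t)$. Since $Y(t)=h-w_\mu(x,t)>0$, we have
$$|w_\mu(x,t)|\le h+M_\mu(t),\qquad Y(t)\le h+M_\mu(t). \tag{16}$$

The function $g=\gamma Z(t)\phi-w_\mu(\cdot,t)$ is odd about $\{x_1=\mu\}$ and nonpositive on $H_\mu\setminus\Omega$. It therefore attains its maximum $Y(t)$ over $H_\mu$ at $x$. Lemma 5(b) and (14) give
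$$Lg(x)\ge c_0\int_E(Y(t)-g)\ge c_0\int_Ew_\mu-c_0\gamma Z\int\phi_0\ge c_1m-c_2\gamma Z-e .$$
Together with (15), this yields
$$Lw_\mu(x,t)=\gamma Z\,L\phi(x)-Lg(x)\le A_0h-c_1m+e .$$
Now use (8), (10), (16) and $\|z(\cdot,t)\|_1\le2m(t)$:
$$\begin{aligned}DF(x,y,t)+Y(t)&\le(\Lambda-A)h+2\gamma C_Am+Lw_\mu(x,t)+\Lambda|w_\mu(x,t)|+Y(t)\\&\le(2\Lambda+A_0+1-A)h+(2\gamma C_A-c_1)m+e\\&\le e .\end{aligned}$$
We may assume that $e\ge M_\mu$. Lemma 4, with $\psi=F(x,y,\cdot)$, shows that $Y$ is negligible. Thus
$$\gamma\phi_0(x)Z(t)\le w_\mu(x,t)+e(t)\le u(x^\mu,t)+e(t)\qquad(x\in\Omega_\mu).$$
Integrate over $\Omega_\mu$. Since $(x^\mu)_1>2\mu-\ell\ge\ell-\sigma$ there, (13) follows.

### Step 3. A lower bound for the positive part

Fix $\sigma\in(0,\ell)$. We claim that there is $\eta_\sigma>0$ such that, for every $\lambda\in[\sigma,\ell]$,
$$\int_{H_{\lambda+\eta_\sigma}}w_\lambda^+\,dx\ge\frac{\eta_\sigma}{2\ell}\,m-e. \tag{17}$$

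If $y_1<\sigma-\ell$, then $(y^\lambda)_1-\lambda=\lambda-y_1>\ell$. Hence $y^\lambda\in H_\lambda\setminus\Omega$ and $w_\lambda(y^\lambda,t)=u(y,t)$. By (13),
$$P_\lambda\ge\ell\int_{y_1<\sigma-\ell}u\,dy\ge\frac{\ell}{C_\sigma}Z-e .$$
On the other hand, (11) gives
$$\sigma m\le P_\lambda+\tfrac12\ell|\Omega|Z .$$
Eliminating $Z$, we obtain $P_\lambda\ge2\eta_\sigma m-e$, with $\eta_\sigma>0$ independent of $\lambda\in[\sigma,\ell]$. Now (17) follows from (12).

### Step 4. An upper bound for the negative part

Suppose that every $\mu\ge\beta$ is good. Let $0\le\lambda<\beta\le\ell$ and $\delta=\beta-\lambda$. We claim that
$$N_\lambda\le3\delta m+e. \tag{18}$$

For $x\in H_\beta$ put $\hat x=(x_1+2\delta,x')$ and $v(x,t)=u(x,t)-u(\hat x,t)$. Directly from the definitions,
$$w_\lambda(x,t)=w_\beta(\hat x,t)-v(x,t),\qquad v(x,t)=w_{x_1+\delta}(\hat x,t).$$
The first identity gives
$$w_\lambda^-\le M_\beta+v^+=M_\beta+v+v^-\quad\text{in }H_\beta .$$
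The second gives $v^-(x,t)\le M_{x_1+\delta}(t)$. Hence $\int_{\Omega_\beta}v^-\,dx$ is negligible; in the forward case this follows by dominated convergence.

Both $v$ and $w_\lambda^-$ vanish in $H_\beta\setminus\Omega$. Therefore
$$\begin{aligned}\int_{H_\beta}(x_1-\lambda)w_\lambda^-\,dx&\le\int_{H_\beta}(x_1-\lambda)v\,dx+e\\&=\int_{\beta<x_1<\beta+2\delta}(x_1-\lambda)u\,dx+2\delta\int_{H_{\beta+2\delta}}u\,dx+e\\&\le3\delta\int_{H_\beta}u\,dx+e .\end{aligned}$$
In the remaining strip $\lambda<x_1\le\beta$ we have $(x_1-\lambda)w_\lambda^-\le\delta u$. This proves (18).

### Step 5. Every $\lambda>0$ is good

Fix $\sigma\in(0,\ell)$. Let $C_*,c_*$ be the constants of Lemma 5(c) for $A=\Lambda+1$ and $\eta=\eta_\sigma$. Set
$$\delta_0=\frac{c_*\eta_\sigma}{6\ell C_*}.$$
Suppose that $\sigma<\beta\le\ell$ and that every $\mu\ge\beta$ is good. Let $\max(\sigma,\beta-\delta_0)\le\lambda<\beta$. By (17) and (18),
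$$\Big(C_*N_\lambda-c_*\int_{H_{\lambda+\eta_\sigma}}w_\lambda^+\,dx\Big)^+\le e .$$
Lemma 5(c), applied to $-w_\lambda(\cdot,t)$, shows that the right side of (9) is at most $e$. By Lemma 4, $\lambda$ is good.

The step $\delta_0$ does not depend on $\beta$. Starting from $\beta=\ell$, we reach $\sigma$ in finitely many steps. Since $\sigma$ was arbitrary, every $\lambda>0$ is good.

### Step 6. End of the proof of Theorem 1

We have shown that $w_\lambda\ge0$ in $H_\lambda\times I$ for all $\lambda>0$. By continuity this also holds for $\lambda=0$. The same argument applies to $u(-x_1,x',t)$, so $z\equiv0$.

Suppose that $m(t)>0$, and that $w_\lambda(x,t)=0$ for some $\lambda\in(0,\ell)$ and $x\in\Omega_\lambda$. Since $w_\lambda(x,\cdot)\ge0$, we have $Dw_\lambda(x,t)\le0$. By (11), $P_\lambda(t)=\lambda m(t)>0$. Hence Lemma 5(b) gives
$$Lw_\lambda(x,t)=-\int_{H_\lambda}w_\lambda(y,t)k_\lambda(x,y)\,dy<0 .$$
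This contradicts (8). So $w_\lambda(\cdot,t)>0$ in $\Omega_\lambda$ for every $\lambda\in(0,\ell)$. It follows that $u(\cdot,t)$ is strictly decreasing in $|x_1|$ in $\Omega$. Since $u\ge0$ and $\Omega$ is open, it is also positive there.

Finally, let $D=\partial_t^\alpha$ and $u(\cdot,t_0)\equiv0$. Fix $\lambda\in(0,\ell)$ and $x\in\Omega_\lambda$. By (8),
$$0\le\partial_t^\alpha w_\lambda(x,t_0)=-C_\alpha\int_0^\infty\frac{w_\lambda(x,t_0-r)}{r^{1+\alpha}}\,dr .$$
Thus $w_\lambda(x,t)=0$ for all $t\le t_0$. By the preceding paragraph, $m(t)=0$ for all $t\le t_0$. ∎

### Step 7. End of the proof of Theorem 2

By Step 5, it remains to show that $Z(t)\to0$. Apply (18) with $\lambda=0$ and arbitrarily small $\beta>0$. Since $m$ is bounded, $N_0(t)\to0$. Reflecting $u$ gives $P_0(t)\to0$ as well. Hence
$$\int|x_1|\,|z(x,t)|\,dx\to0 .$$
Since $z$ is bounded and supported in $\overline\Omega$, it follows that $\|z(\cdot,t)\|_1\to0$. Now (10) with $A=\Lambda+1$, and Lemma 4 with $Y=Z$, give $Z(t)\to0$. ∎

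## 4. Sharpness

Let $\Omega=B_1$, $L=(-\Delta)^s$ and $D=\partial_t^\alpha$. Let $\varphi_1>0$ be the first Dirichlet eigenfunction, with eigenvalue $\mu_1$. Let $\varphi_2$ be an eigenfunction that is odd in $x_1$, with eigenvalue $\mu_2$. We use the standard facts that both are continuous in $\mathbb R^n$ and smooth in $B_1$, and that $|\varphi_2|\le C\varphi_1$ (see [12, 13]).

**Nonnegativity is needed.** The function $u=\varphi_2$ solves (1) with $f(u)=\mu_2u$.

**Lipschitz continuity in (4) cannot be replaced by Hölder continuity.** Fix $\theta\in(0,1)$, and choose $\gamma>1$ with $\gamma(1-\theta)\ge\alpha$. For $q>1$,
$$\partial_t^\alpha t_+^q=G(q)t_+^{q-\alpha},\qquad G(q)=\frac{\Gamma(q+1)}{\Gamma(q+1-\alpha)},$$
and $G$ increases strictly to infinity. Define
$$B(t)=\sum_{j\ge0}b_jt_+^{\gamma+j\alpha},\qquad b_0=1,\qquad b_j=\frac{(\mu_1-\mu_2)\,b_{j-1}}{G(\gamma+j\alpha)-G(\gamma)} .$$
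The series converges in $C^1$ on bounded intervals, and $|B(t)|\le Ct_+^\gamma$ for $t\le1$. Termwise differentiation gives
$$\partial_t^\alpha B+\mu_2B=\big(\mu_1+G(\gamma)t^{-\alpha}\big)B\qquad(t>0).$$

For small $\varepsilon>0$, the function
$$u(x,t)=t_+^\gamma\varphi_1(x)+\varepsilon B(t)\varphi_2(x),\qquad t\le1,$$
satisfies $0\le u\le C_0t_+^\gamma$. It solves (3) with
$$f(t,r)=\begin{cases}\mu_1r+G(\gamma)t^{-\alpha}\min(r,C_0t^\gamma),&0<t\le1,\\ \mu_1r,&t\le0.\end{cases}$$
This $f$ is $\theta$-Hölder in $r\in[0,C_0]$, uniformly in $t$, because
$$t^{-\alpha}\min(|r-\tilde r|,C_0t^\gamma)\le C_0^{1-\theta}|r-\tilde r|^\theta\qquad(0<t\le1).$$
However, $u(\cdot,t)$ is not even in $x_1$ for small $t>0$. This example uses the time dependence of $f$; it does not settle the case of autonomous Hölder nonlinearities.

**Nonlocality in space is needed.** On $(-3\pi,3\pi)\times(-\infty,0]$ let
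$$u=1+\cos x+e^{\beta t}\cos(x/6),\qquad \beta^\alpha=35/36 .$$
This function is bounded and positive, vanishes at $x=\pm3\pi$, and solves $\partial_t^\alpha u-u_{xx}=u-1$. But $u(\pi,t)<u(2\pi,t)$. So the monotonicity in Theorem 1 fails for $s=1$.

## 5. Proof of Theorem 3

Let $X=L^1(\mathbb R^n,\omega\,dx)$. We have $\omega*\omega\le C\omega$, since at least one of $|y|$ and $|x-y|$ is at least $|x|/2$. This has two consequences.

- If $|k|\le\omega$, then convolution with $k$ has norm at most $C$ on $X$.
- If $g\in C^2$ and $|g|+|\nabla^2g|\le\omega$, then $|(-\Delta)^sg|\le C\omega$. To see this, use Taylor's formula for $|y-x|<1$ and the convolution bound for $|y-x|\ge1$.

**Step 1. Two-sided integrability.** Take a nonzero $\eta\in C_c^\infty((t_0-1,t_0))$ with $\eta\ge0$. Then $D_+^\alpha\eta$ is bounded, vanishes for $t\ge t_0$, and satisfies
$$c\rho\le-D_+^\alpha\eta\le C\rho\qquad\text{for }t\le t_0-2 .$$
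Let $\chi_R(x)=\chi_1(x/R)$, where $\chi_1\in C_c^\infty(\mathbb R^n)$, $0\le\chi_1\le1$ and $\chi_1=1$ on $B_1$. Then $|(-\Delta)^s(\chi_R\omega)|\le C\omega$, uniformly in $R\ge1$. Testing (6) with $\eta\chi_R\omega$ gives
$$c\int_{-\infty}^{t_0-2}\!\!\int u^+\chi_R\,\omega\rho\le C\int_{-\infty}^{t_0-2}\!\!\int u^-\omega\rho+C\int_{t_0-2}^{t_0}\int|u|\,\omega .$$
Letting $R\to\infty$, and using the integrability on time slabs, we get
$$\int_{-\infty}^t\|u(\tau)\|_X\,\rho(\tau)\,d\tau<\infty\qquad\text{for all }t<T. \tag{19}$$
By the same cutoff and dominated convergence, (6) now holds for $\phi=\eta(t)g(x)$, with any $\eta\in C_c^\infty((-\infty,T))$ and any Schwartz function $g$.

Let $U$ be the convolution of $u$ in time with a mollifier supported in $(0,\varepsilon)$. Then $U:(-\infty,T)\to X$ is smooth and satisfies (19). By Fubini's theorem,
$$\langle\partial_t^\alpha U(t),g\rangle+\langle U(t),(-\Delta)^sg\rangle=0\qquad\text{for all Schwartz }g\text{ and }t<T. \tag{20}$$
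The functions in the conclusion of the theorem form a finite-dimensional space. It therefore suffices to prove the conclusion for $U$, and then let $\varepsilon\to0$.

**Step 2. $U(t)$ is a polynomial.** Let $\chi$ be a real Schwartz function with $\hat\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$, and put $v(t)=\chi*U(t)$.

Choose $a>0$ and a smooth even function $q\ge2a$ that equals $|\xi|^{2s}$ on $\operatorname{supp}\hat\chi$ and equals a constant $q_\infty$ outside a compact set. The Fourier multiplier $Q$ with symbol $q$ is $q_\infty$ plus convolution with a Schwartz function, so it is bounded on $X$. Taking $g=\chi(x-\cdot)$ in (20) gives
$$\partial_t^\alpha v+Qv=0\quad\text{in }X .$$

For $r\ge0$ we have $e^{-rQ}=e^{-rq_\infty}+k_r*{}$, where $\hat k_r=e^{-rq}-e^{-rq_\infty}$. The functions $\hat k_r$ are supported in a fixed compact set, and their derivatives of order at most $n+2$ are bounded by $C(1+r)^{n+2}e^{-2ar}$. Hence $|k_r|\le Ce^{-ar}\omega$, and so $\|e^{-rQ}\|_{X\to X}\le Ce^{-ar}$.

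We use the standard renorming from semigroup theory,
$$\|w\|_*=\sup_{r\ge0}e^{ar}\|e^{-rQ}w\|_X .$$
This is an equivalent norm, and $\|e^{-rQ}w\|_*\le e^{-ar}\|w\|_*$.

Let $Y(t)=\|v(t)\|_*$. Given $t$ with $Y(t)>0$, choose a linear functional $p$ of norm one on $(X,\|\cdot\|_*)$ with $p(v(t))=Y(t)$. Then $p(e^{-rQ}v(t))\le e^{-ar}Y(t)$, with equality at $r=0$. Differentiating at $r=0$ gives $p(Qv(t))\ge aY(t)$. So $\psi=p\circ v$ satisfies
$$\psi\le Y,\qquad\psi(t)=Y(t),\qquad\partial_t^\alpha\psi(t)+aY(t)\le0 .$$
Lemma 4, applied on each $(-\infty,T']$ with $T'<T$, gives $v\equiv0$.

Since $\chi$ was arbitrary, the Fourier transform of $U(t)$ is supported at the origin. Thus $U(t)$ is a polynomial. Since it lies in $X$, its degree is less than $2s$.

For Schwartz $g$, the Fourier transform of $(-\Delta)^sg$ vanishes at the origin, and so does its gradient if $s>1/2$. Hence $\langle U(t),(-\Delta)^sg\rangle=0$. By (20), the smooth function $h(t)=\langle U(t),g\rangle$ satisfies
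$$\partial_t^\alpha h=0\ \text{ on }(-\infty,T),\qquad\int_{-\infty}^t|h|\rho<\infty\quad(t<T).$$

**Step 3. Every such $h$ is constant.** For $0<\beta<1$ let $I_\beta(r)=r^{\beta-1}\mathbf 1_{(0,\infty)}(r)/\Gamma(\beta)$. Then $I_{1-\alpha}*I_\alpha=\mathbf 1_{(0,\infty)}$.

Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$W=I_{1-\alpha}*\big((1-\zeta)I_\alpha\big),\qquad W_R(r)=W(r/R),\qquad\Phi_R(r)=\zeta(r/R)I_\alpha(r).$$
The function $W$ is smooth and vanishes on $(-\infty,1]$. By scaling,
$$I_{1-\alpha}*\Phi_R=\mathbf 1_{(0,\infty)}-W_R .$$
Since $\Phi_1$ is integrable and supported in $[0,2]$, this identity gives $|W^{(j)}(r)|\le Cr^{-j-\alpha}$ for $r\ge1$ and $j=1,2$.

If $\tilde h$ is smooth and vanishes near $-\infty$, then $\partial_t^\alpha\tilde h=I_{1-\alpha}*\tilde h'$. Therefore
$$\Phi_R*\partial_t^\alpha\tilde h=\tilde h-W_R'*\tilde h .$$
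Apply this to $\tilde h(\tau)=\zeta(-\tau/j)h(\tau)$ and let $j\to\infty$. By the integrability of $|h|\rho$, we have $\partial_t^\alpha\tilde h\to\partial_t^\alpha h=0$ locally uniformly, and $W_R'*\tilde h\to W_R'*h$ pointwise. Hence $h=W_R'*h$ for every $R\ge1$. Differentiating gives
$$|h'(t)|\le CR^\alpha\int_R^\infty\frac{|h(t-r)|}{r^{2+\alpha}}\,dr\le CR^{\alpha-1}\int_1^\infty\frac{|h(t-r)|}{r^{1+\alpha}}\,dr .$$
Letting $R\to\infty$ shows that $h'=0$.

So $U$ is a time-independent polynomial of degree less than $2s$, which proves the classification. For the last assertion, apply it to $u$ or $-u$, and note that an affine function bounded on one side is constant. ∎
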